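\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title{A short proof that the uniqueness regime of ferromagnetic\\ Glauber dynamics is stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crawford and De Roeck proved that Ising Glauber dynamics remains exponentially ergodic under small, possibly non-reversible perturbations, everywhere in the uniqueness regime except at the critical point. We give a short proof. In a non-zero field, a covariance inequality and Jensen's inequality show that the influence of the boundary of a cube decays faster than any power of its size. This suffices for a first moment bound at a single time, which yields exponential ergodicity and its stability together. The general stability theorem for attractive systems and exponential weak spatial mixing are recovered as well. Neither random currents nor coarse graining are needed.
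\end{abstract}

\section{Introduction}

Glauber dynamics for the ferromagnetic Ising model on $\Z^d$ is reversible with respect to the Gibbs states, and it is attractive. An arbitrarily small change of the flip rates can destroy both properties, and then there is no formula for the stationary measures. It is natural to ask whether uniqueness of the stationary measure survives. Crawford and De Roeck \cite{CDR} answered this as follows, with $\beta$ the inverse temperature and $h$ the external field.

\begin{theorem}[Stability of uniqueness]\label{T:main}
Suppose that the Ising model has only one Gibbs state at $(\beta,h)\neq(\beta_c,0)$. Then every sufficiently small finite-range perturbation of its Glauber dynamics has a unique stationary measure, and converges to it exponentially fast from every initial configuration.
\end{theorem}

The precise statement is Corollary~\ref{C:Ising}. The purpose of this note is to give a simpler proof, which consists of three inequalities. Let $\psi(L)$ be the influence of a boundary condition at distance $L$ on a spin, and $\rho(t)$ the influence of the initial configuration on a spin at time $t$. Let $N(t)$ be the expected number of initial spins on which a spin of the \emph{perturbed} process depends at time $t$. For $h>0$ and translation-invariant couplings, the inequalities read
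\begin{equation}\label{E:three}
\psi(5L)\le \frac{C}{hL}\,\psi(L),\qquad
\rho(2t)\le (2L+1)^d\rho(t)^2+\tfrac12\psi(L),\qquad
N(s+t)\le N(s)N(t).
\end{equation}
By the first, $\psi$ decays faster than any power. By the second, $T^d\rho(T)$ is small for some large $T$. This forces $N(T)\le\frac12$ for small perturbations, and the third inequality finishes the proof.

All three are proved below. For $h\ne0$ we take for granted only textbook facts \cite{FV,Lig}: FKG monotonicity, the construction of the dynamics, and the stationarity of Gibbs states. For $h=0$ we also use Griffiths' inequality and the classical exponential decay of the two-point function below $\beta_c$ \cite{ABF,DCT}.

\subsection{Previous results}

The proof in \cite{CDR} has three parts. The first is the weak spatial mixing (WSM) condition.

\begin{theorem}\label{T:WSM}
For bounded, finite-range, ferromagnetic couplings and $h\neq0$, there are $C,\gamma>0$ with $\psi(L)\le Ce^{-\gamma L}$ for all $L$.
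\end{theorem}

It is obtained there by surgery on the random currents of a duplicated system. Another proof was later given by Ott \cite{Ott}. The second part is quoted from Martinelli and Olivieri \cite{MO}: for attractive dynamics, WSM implies exponential ergodicity. The third part treats the perturbation, by coarse graining space-time and comparing the bad boxes with independent percolation \cite{LSS}. Each part thus establishes an exponential bound of its own. Here this is done only once, and Theorem~\ref{T:WSM} is a consequence of the argument instead of an input to it.

The tools we use have the following origins. The second inequality in \eqref{E:three}, and its proof, are due to Martinelli and Olivieri \cite{MO}. Holley \cite{Hol} showed that attractive systems which relax faster than $t^{-d}$ relax exponentially, and he treated attractive perturbations; see also Aizenman and Holley \cite{AH}. Finite-size criteria for ergodicity without attractivity were developed by Maes and Shlosman \cite{MS}, and the condition $N(T)<1$ belongs to this tradition. The coupling, the influence sets and the perturbation arrivals are taken from \cite{CDR}, which builds on \cite{BS,LS}.

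The main new step is the first inequality in \eqref{E:three}. In their study of the random field Ising model, Aizenman and Peled \cite{AP} integrate the boundary influence over the field in an inner cube, and bound the resulting surface tension by the disagreement on a separating layer. We adapt this argument. What we add is the observation that the integrand is monotone as long as all fields are nonnegative, so that the bound on the integral becomes a recursion for $\psi$. The monotonicity comes from a variant of the GHS and Lebowitz inequalities \cite{Leb}. We do not claim this variant as new, and we prove it by the method of Ellis and Monroe \cite{EM}.

\section{A general theorem for attractive systems}

\subsection{Setup and result}

Let $\Omega=\{-1,1\}^{\Z^d}$, ordered coordinatewise. Write $|x|$ for the supremum norm, $B_L(x)=\{y:|y-x|\le L\}$ and $B_L=B_L(0)$. Bounded rates $c_x(\sigma)\ge0$ have \emph{range} $r\geq 1$ if each $c_x$ depends only on the spins in $B_r(x)$. They define a Feller process $(\sigma_t)$ with generator
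\[
f\mapsto\sum_x c_x(\sigma)\bigl(f(\sigma^x)-f(\sigma)\bigr),
\]
where $\sigma^x$ is $\sigma$ with the spin at $x$ flipped. The rates are \emph{attractive} if $c_x$ is non-decreasing on $\{\sigma(x)=-1\}$ and non-increasing on $\{\sigma(x)=1\}$. We call the process \emph{exponentially ergodic} if there are a stationary measure $\mu$ and constants $C,\gamma>0$ such that
\begin{equation}\label{E:erg}
\sup_\sigma\bigl|\E_\sigma f(\sigma_t)-\mu(f)\bigr|\le C\,|X|\,\|f\|_\infty\,e^{-\gamma t}
\end{equation}
whenever $f$ depends only on the spins in a finite set $X$. Then $\mu$ is the only stationary measure.

Fix bounded attractive rates $c^0$ of range $r$, not necessarily translation invariant. Let $\sigma^\pm_t$ be the corresponding process started from the constant configuration $\pm$, and set
\[
\rho(t)=\tfrac12\sup_x\bigl(\E\,\sigma^+_t(x)-\E\,\sigma^-_t(x)\bigr).
\]

\begin{assumption}\label{A}
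$\liminf_{t\to\infty}t^d\rho(t)=0$.
\end{assumption}

\begin{theorem}\label{T:gen}
Under Assumption~\ref{A} there is $\epsilon>0$ such that all rates $c^1$ of range $r$ with
\[
\sup_{x,\sigma}|c^1_x(\sigma)-c^0_x(\sigma)|\le\epsilon
\]
define an exponentially ergodic process. The constants in \eqref{E:erg} do not depend on $c^1$.
\end{theorem}

This contains the general stability theorem of \cite{CDR}, whose hypothesis implies that $\rho$ decays exponentially.

\subsubsection{Main application: the Ising model}

Let $J_{xy}=J_{yx}\ge0$ be bounded, with $J_{xy}=0$ unless $0<|x-y|\le r$. Consider the Hamiltonian
\[
\mathcal H(\sigma)=-\sum_{\{x,y\}}J_{xy}\sigma(x)\sigma(y)-h\sum_x\sigma(x)
\]
at inverse temperature $\beta>0$, and put $h_x(\sigma)=h+\sum_yJ_{xy}\sigma(y)$. By a \emph{Glauber dynamics} we mean attractive rates $c^0$ of range $r$, bounded above and away from zero, which satisfy detailed balance:
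\[
c^0_x(\sigma)=e^{-2\beta\sigma(x)h_x(\sigma)}\,c^0_x(\sigma^x).
\]
Examples are $c_x^0(\sigma)=e^{-\beta\sigma(x)h_x(\sigma)}$ and the heat-bath and Metropolis rates. We assume that
\begin{equation}\label{E:U}
h\ne0,\qquad\text{or}\qquad h=0,\ \ J\text{ is translation invariant and }\beta<\beta_c.
\end{equation}
Here $\beta_c\in(0,\infty]$ is the threshold for spontaneous magnetization of the translation-invariant model. There are several Gibbs states when $h=0$ and $\beta>\beta_c$, so \eqref{E:U} covers all the parameters in Theorem~\ref{T:main}.

\begin{corollary}\label{C:Ising}
Assume \eqref{E:U} and let $c^0$ be a Glauber dynamics. There is $\epsilon>0$ such that all rates $c^1$ of range $r$ with $\sup_{x,\sigma}|c^1_x(\sigma)-c^0_x(\sigma)|\le\epsilon$, including $c^0$ itself, define an exponentially ergodic process.
\end{corollary}

Since $r$ may be increased, perturbations of any given finite range are allowed. Let $\mu^\pm_B$ be the Gibbs measure in a finite set $B$ with boundary condition $\pm$, and define
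\[
\psi_x(L)=\mu^+_{B_L(x)}(\sigma(x))-\mu^-_{B_L(x)}(\sigma(x)),\qquad \psi(L)=\sup_x\psi_x(L).
\]
Theorem~\ref{T:poly} below shows that $\psi$ decays faster than any power, and Lemma~\ref{L:MO} deduces Assumption~\ref{A} from this. The corollary then follows from Theorem~\ref{T:gen}.

By the FKG inequality, finite-volume Gibbs measures increase in the stochastic order $\preceq$ with the boundary condition and with the (possibly site-dependent) field. Let $\nu$ be any Gibbs measure in a finite or infinite volume containing $B$, with field equal to $h$ on $B$. Conditioning on the spins outside $B$ gives
\begin{equation}\label{E:FKG}
\mu_B^-\preceq\nu|_B\preceq\mu_B^+.
\end{equation}
In particular, $\psi_x$ is nonnegative and non-increasing.

\subsection{Coupling construction}

We may suppose $\epsilon\le1$. Let $\lambda=2+2\sup_{x,\sigma}c^0_x(\sigma)$. Attach to the sites independent Poisson processes of rate $\lambda$, and to each arrival an independent mark $U$, uniform in $[0,\lambda]$. For $i=0,1$ put
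\[
v^i_x(\sigma)=\begin{cases}c^i_x(\sigma)&\text{if }\sigma(x)=1,\\ \lambda-c^i_x(\sigma)&\text{if }\sigma(x)=-1.\end{cases}
\]
At an arrival at $x$, process $i$ sets the spin at $x$ to $-1$ if $U<v^i_x(\sigma)$, and to $+1$ otherwise. This produces the flip rates $c^i$. Let $\Phi^i_{s,t}:\Omega\to\Omega$ be the random map which takes the configuration at time $s$ to the one at time $t$.

Attractivity and $c^0\le\lambda/2$ make $v^0_x$ non-increasing, so $\Phi^0_{s,t}$ preserves order. Realizing $\sigma^\pm_t$ as $\Phi^0_{0,t}(\pm)$, we get
\begin{equation}\label{E:rho}
\rho(t)=\sup_x\P\bigl(\sigma^+_t(x)\ne\sigma^-_t(x)\bigr)=\sup_x\P\bigl(\Phi^0_{0,t}(\cdot)(x)\text{ is not constant}\bigr).
\end{equation}

A \emph{path} of length $n\ge0$ from $(x,t)$ consists of sites $x=x_0,\dots,x_n$ and times $t\ge t_1>\dots>t_n>0$ such that, for $1\le j\le n$, there is an arrival at $(x_{j-1},t_j)$ and $|x_j-x_{j-1}|\le r$. The expected number of such paths is $(at)^n/n!$, where $a=\lambda|B_r|$. Thus there are almost surely finitely many paths from $(x,t)$. Tracing the updates backwards shows that $\Phi^i_{0,t}(\sigma)(x)$ is computed from the arrivals on these paths, their marks, and the values of $\sigma$ at the endpoints $x_n$. With $m(t)=\lceil4at\rceil$,
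\begin{equation}\label{E:paths}
\E\,\#\{\text{paths from $(x,t)$ longer than }m(t)\}\le\sum_{n\ge0}2^{\,n-m(t)}\frac{(at)^n}{n!}=2^{-m(t)}e^{2at}\le2^{-at}.
\end{equation}

\subsection{Influence sets: proof of Theorem~\ref{T:gen}}

Let $Y_x(s,t)$ be the set of sites $y$ such that $\Phi^1_{s,t}(\sigma)(x)\ne\Phi^1_{s,t}(\sigma^y)(x)$ for some $\sigma$. The function $\Phi^1_{s,t}(\cdot)(x)$ involves finitely many spins, so it is determined by those in $Y_x(s,t)$. Put $N(t)=\sup_x\E|Y_x(0,t)|$. We have
\[
Y_x(0,s+t)\subset\bigcup_{y\in Y_x(s,s+t)}Y_y(0,s),
\]
and disjoint time intervals are independent. Hence $N(s+t)\le N(s)N(t)$.

We now find $T$ with $N(T)\le\frac12$. Call an arrival at $y$ a \emph{perturbation arrival} if its mark is within $\epsilon$ of one of the at most $2^{|B_r|}$ values of $v_y^0$. Given the arrival times, this has probability at most $2^{|B_r|}\epsilon$. At any other arrival, the two processes apply the same map. So $\Phi^1_{0,T}(\cdot)(x)=\Phi^0_{0,T}(\cdot)(x)$, unless some path from $(x,T)$ has a perturbation arrival as its last arrival. The expected number of paths is $e^{aT}$, so \eqref{E:rho} gives
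\[
\P\bigl(Y_x(0,T)\ne\varnothing\bigr)\le\rho(T)+2^{|B_r|}\epsilon\,e^{aT}.
\]
Every site of $Y_x(0,T)$ outside $B_{rm(T)}(x)$ is the endpoint of a path longer than $m(T)$. By \eqref{E:paths},
\[
N(T)\le|B_{rm(T)}|\,\bigl(\rho(T)+2^{|B_r|}\epsilon\,e^{aT}\bigr)+2^{-aT}.
\]
As $|B_{rm(T)}|=O(T^d)$, Assumption~\ref{A} lets us choose first $T$ and then $\epsilon$ so that the right side is at most $\frac12$.

Let $k=\lfloor t/T\rfloor$. Then $\P(Y_x(t-kT,t)\ne\varnothing)\le N(kT)\le2^{-k}$, and when this set is empty the spin at $(x,t)$ does not depend on the initial configuration. For $f$ as in \eqref{E:erg} and all $\sigma,\sigma'$, it follows that
\[
\bigl|\E f(\Phi^1_{0,t}(\sigma))-\E f(\Phi^1_{0,t}(\sigma'))\bigr|\le2\,|X|\,\|f\|_\infty\,2^{-\lfloor t/T\rfloor}.
\]
A stationary measure exists by compactness. Integrating $\sigma'$ against it gives \eqref{E:erg}.\qed

\subsection{From mixing in space to mixing in time}

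The following argument is that of \cite{MO}, run with a polynomial bound on $\psi$.

\begin{lemma}\label{L:MO}
If $\psi(L)=O(L^{-3d})$, then every Glauber dynamics satisfies Assumption~\ref{A}.
\end{lemma}

\begin{proof}
Let $B=B_L(x)$. Define $\Phi^{B,\pm}_{s,t}$ like $\Phi^0_{s,t}$, but with the spins outside $B$ set to $\pm$ and frozen. These maps preserve order, depend only on the spins in $B$, and satisfy $\Phi^{B,-}_{s,t}\le\Phi^0_{s,t}\le\Phi^{B,+}_{s,t}$. They describe irreducible finite chains with stationary measures $\mu^\pm_B$. For fixed $L$ these chains converge uniformly in $x$, because the rates are bounded above and below. Thus $\limsup_{t\to\infty}\rho(t)\le\psi(L)/2$ for every $L$, and so $\rho(t)\to0$.

Start the dynamics from an infinite-volume Gibbs state, independently of the arrivals and marks, and let $\xi$ be the configuration at time $t$. Then $\sigma^-_t\le\xi\le\sigma^+_t$, and $\xi$ still has the law of that Gibbs state. Set $\zeta^\pm=\Phi^{B,\pm}_{t,2t}(\xi)$, so that $\zeta^-\le\zeta^+$. By \eqref{E:FKG}, monotonicity and the stationarity of $\mu_B^\pm$,
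\[
\mu_B^-(\sigma(x))\le\E\,\zeta^-(x)\le\E\,\zeta^+(x)\le\mu_B^+(\sigma(x)).
\]
Hence $\P(\zeta^+(x)\ne\zeta^-(x))\le\psi(L)/2$.

Suppose that $\sigma^+_{2t}(x)\ne\sigma^-_{2t}(x)$. If $\sigma^+_t=\sigma^-_t$ on $B$, then both equal $\xi$ there, so $\zeta^-\le\sigma^-_{2t}\le\sigma^+_{2t}\le\zeta^+$ and $\zeta^+(x)\ne\zeta^-(x)$. Otherwise two independent events occur: $\sigma_t^+$ and $\sigma_t^-$ differ somewhere in $B$, and $\Phi^0_{t,2t}(\cdot)(x)$ is not constant. By \eqref{E:rho},
\[
\rho(2t)\le|B_L|\,\rho(t)^2+\tfrac12\psi(L).
\]
Note that $\rho(t)\ge e^{-\lambda t}>0$. The choice $L=\lceil\rho(t)^{-1/(2d)}\rceil$ gives $\rho(2t)\le C\rho(t)^{3/2}$. Since $\rho(t)\to0$, there is $t_0>0$ such that $\rho(2t)\le2^{-d-1}\rho(t)$ for $t\ge t_0$. Therefore $t^d\rho(t)\to0$ along $t=2^nt_0$.
\end{proof}

\section{The weak spatial mixing condition}

It remains to prove the following statement about Gibbs measures.

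\begin{theorem}\label{T:poly}
Under \eqref{E:U}, $\psi(L)=O(L^{-p})$ for every $p>0$.
\end{theorem}

We absorb $\beta$ into $J$ and $h$, write $\sigma_x$ for $\sigma(x)$, and put $K=\sup_x\sum_yJ_{xy}$. By spin-flip symmetry we may take $h\ge0$. For a finite set $\Lambda$ and $g\in\R^\Lambda$, let $\langle\cdot\rangle_g$ be the probability measure on $\{-1,1\}^\Lambda$ proportional to
\[
\exp\Bigl(\sum_{\{x,y\}\subset\Lambda}J_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda}g_x\sigma_x\Bigr),
\]
and let $\langle\cdot\,;\cdot\rangle_g$ denote covariance. The boundary condition $\pm$ amounts to an additional field $\pm b$, where $b_x=\sum_{y\notin\Lambda}J_{xy}\ge0$.

\subsection{Four replicas}

\begin{lemma}\label{L:cov}
If $|g'_z|\le g_z$ for all $z\in\Lambda$, then $\langle\sigma_x;\sigma_y\rangle_g\le\langle\sigma_x;\sigma_y\rangle_{g'}$ for all $x,y\in\Lambda$.
\end{lemma}

\begin{proof}
Take four independent configurations, $\sigma^1,\sigma^2$ with field $g$ and $\sigma^3,\sigma^4$ with field $g'$. As in \cite{EM}, make at each site the orthogonal change of variables
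\[
\begin{pmatrix}\tau^1\\ \tau^2\\ \tau^3\\ \tau^4\end{pmatrix}
=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\-1&1&1&-1\end{pmatrix}
\begin{pmatrix}\sigma^1\\ \sigma^2\\ \sigma^3\\ \sigma^4\end{pmatrix}.
\]
Since $\sigma^1-\sigma^2=\tau^3-\tau^4$ and $\sigma^3-\sigma^4=\tau^3+\tau^4$,
\[
\langle\sigma_x;\sigma_y\rangle_{g'}-\langle\sigma_x;\sigma_y\rangle_g=\E\bigl[\tau^3_x\tau^4_y+\tau^4_x\tau^3_y\bigr].
\]
The joint weight of the four configurations is the exponential of
\[
\sum_{\{u,v\}}J_{uv}\sum_{j=1}^4\tau^j_u\tau^j_v+\sum_u\bigl[(g_u+g'_u)\tau^1_u+(g_u-g'_u)\tau^2_u\bigr],
\]
a polynomial with nonnegative coefficients. Expand the exponential and factorize over sites. It then suffices to check that every monomial in $(\tau^1_u,\dots,\tau^4_u)$ has a nonnegative sum over the sixteen values of this vector. Eight of the values are $\pm2e_1,\dots,\pm2e_4$, with $e_j$ the unit vectors, and the sum over these is clearly nonnegative. The other eight are the elements of $\{-1,1\}^4$ whose coordinates have product $1$. They form a group on which a monomial is a character, so the sum over them is $0$ or $8$.
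\end{proof}

\subsection{Switching off the field in a cube}

The next lemma bounds the total influence on a cube by the total influence on a thin shell around it.

\begin{lemma}\label{L:shell}
Let $h>0$ and $z\in\Z^d$, and let $L,k$ be positive integers with $2L\le k\le3L-r$. With $S=B_{k+r}(z)\setminus B_k(z)$,
\[
h\sum_{x\in B_L(z)}\psi_x(5L)\le2K\sum_{y\in S}\psi_y(L).
\]
\end{lemma}

\begin{proof}
Place the origin at $z$ and let $\Lambda=B_{4L}$. For $0\le s\le h$, let $\nu^\pm_s$ be the Gibbs measure in $\Lambda$ with boundary condition $\pm$, field $s$ on $B_L$, and field $h$ on $\Lambda\setminus B_L$. Let $Z_s^\pm$ be its partition function, and set
\[
D(s)=\frac{d}{ds}\log\frac{Z^+_s}{Z^-_s}=\sum_{x\in B_L}\bigl(\nu_s^+(\sigma_x)-\nu_s^-(\sigma_x)\bigr).
\]
The two measures have total fields $u\pm b$ with $u,b\ge0$, so Lemma~\ref{L:cov} gives
\[
D'(s)=\sum_{x,y\in B_L}\bigl(\langle\sigma_x;\sigma_y\rangle_{u+b}-\langle\sigma_x;\sigma_y\rangle_{u-b}\bigr)\le0.
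\]
Moreover $\Lambda\subset B_{5L}(x)$ for $x\in B_L$. Using \eqref{E:FKG}, we obtain
\begin{equation}\label{E:lower}
h\sum_{x\in B_L}\psi_x(5L)\le hD(h)\le\int_0^hD(s)\,ds=\log\frac{Z_h^+}{Z_0^+}-\log\frac{Z_h^-}{Z_0^-}.
\end{equation}

Let $W_s(\sigma)$ be the partition function of $B_k$, with boundary condition $\sigma$, field $s$ on $B_L$ and field $h$ elsewhere. Put $F=\log(W_h/W_0)$, a function of the spins in $S\subset\Lambda$. Summing first over the spins in $B_k$ shows that
\[
Z_0^+/Z_h^+=\nu_h^+(e^{-F}),\qquad Z_h^-/Z_0^-=\nu_0^-(e^{F}).
\]
By Jensen's inequality, the right side of \eqref{E:lower} is therefore at most $\nu_h^+(F)-\nu_0^-(F)$.

Flipping one spin of $S$ changes each $\log W_s$ by at most $2K$, and so changes $F$ by at most $4K$. Hence $2K\sum_{y\in S}\sigma_y-F$ is non-decreasing. Since $\nu_0^-\preceq\nu_h^+$,
\[
\nu_h^+(F)-\nu_0^-(F)\le2K\sum_{y\in S}\bigl(\nu_h^+(\sigma_y)-\nu_0^-(\sigma_y)\bigr).
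\]
For $y\in S$ the cube $B_L(y)$ lies in $\Lambda\setminus B_L$, where both measures have field $h$. By \eqref{E:FKG}, the summand is at most $\psi_y(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:poly}}

\emph{The case $h>0$.} For translation-invariant $J$, Lemma~\ref{L:shell} with $k=2L$ is the first inequality in \eqref{E:three}. To cover general $J$, let
\[
\Psi(L)=\sup_z\sum_{x\in B_L(z)}\psi_x(L),
\]
take $L\ge2r$, and average the lemma over $k$. There are at least $L/2$ admissible values of $k$. The shells lie in $B_{3L}(z)$, and each site belongs to at most $r$ of them. A cube of radius $jL$ is covered by $j^d$ cubes of radius $L$. Using this for $j=3$ and $j=5$, we get
\[
\Psi(5L)\le\frac{4\cdot15^d\,Kr}{hL}\,\Psi(L).
\]
Along $L_n=2r\cdot5^n$ the prefactor is eventually below $5^{-p}$, so $\Psi(L_n)=O(L_n^{-p})$. The claim follows because $\psi\le\Psi$ and $\psi$ is non-increasing.

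\medskip\noindent
\emph{The case $h=0$.} We use the sharpness of the phase transition \cite{ABF}, in the form of \cite[Theorem 2.1]{DCT}: for translation-invariant finite-range ferromagnetic couplings and $\beta<\beta_c$, there is $\gamma>0$ such that the infinite-volume plus state satisfies $\langle\sigma_0\sigma_y\rangle^+\le e^{-\gamma|y|}$ for all $y$. By Griffiths' inequality the same bound holds for the free measure $\langle\cdot\rangle_0$ in $\Lambda=B_L$. Spin-flip symmetry and Lemma~\ref{L:cov} with $g'=0$ give
\[
\psi(L)=2\langle\sigma_0\rangle_b=2\int_0^1\sum_yb_y\langle\sigma_0;\sigma_y\rangle_{sb}\,ds\le2\sum_yb_y\langle\sigma_0\sigma_y\rangle_0\le2K|B_L|\,e^{-\gamma(L-r)},
\]
since $b_y=0$ for $|y|\le L-r$.\qed

\medskip
This completes the proof of Corollary~\ref{C:Ising}, and hence of Theorem~\ref{T:main}.

\subsection{Proof of Theorem~\ref{T:WSM}}

Choose any Glauber dynamics. Let $L\ge2r$, $B=B_L(x)$ and $t=L/(8ar)$, so that $rm(t)\le L$. By monotonicity and the stationarity of $\mu^\pm_B$,
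\[
\psi_x(L)\le2\,\P\bigl(\Phi^{B,+}_{0,t}(+)(x)\ne\Phi^{B,-}_{0,t}(-)(x)\bigr).
\]
If no path from $(x,t)$ is longer than $m(t)$, then all paths stay in $B$, and these two spins equal $\sigma^\pm_t(x)$. By \eqref{E:rho} and \eqref{E:paths}, $\psi(L)\le2\rho(t)+2\cdot2^{-at}$. Corollary~\ref{C:Ising} shows that $\rho$ decays exponentially, and the theorem follows.\qed

\begin{thebibliography}{99}\small

\bibitem{ABF} M.~Aizenman, D.~J.~Barsky and R.~Fern\'andez, The phase transition in a general class of Ising-type models is sharp, \emph{J. Stat. Phys.} 47 (1987).

\bibitem{AH} M.~Aizenman and R.~Holley, Rapid convergence to equilibrium of stochastic Ising models in the Dobrushin Shlosman regime, in \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems}, IMA Vol. Math. Appl. 8, Springer, 1987.

\bibitem{AP} M.~Aizenman and R.~Peled, A power-law upper bound on the correlations in the 2D random field Ising model, \emph{Comm. Math. Phys.} 372 (2019); arXiv:1808.08351.

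\bibitem{BS} J.~van den Berg and J.~E.~Steif, On the existence and nonexistence of finitary codings for a class of random fields, \emph{Ann. Probab.} 27 (1999).

\bibitem{CDR} N.~Crawford and W.~De Roeck, Stability of the uniqueness regime for ferromagnetic Glauber dynamics under non-reversible perturbations, \emph{Ann. Henri Poincar\'e} 19 (2018); arXiv:1612.02620.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016), correction in 359 (2018); arXiv:1502.03050.

\bibitem{EM} R.~S.~Ellis and J.~L.~Monroe, A simple proof of the GHS and further inequalities, \emph{Comm. Math. Phys.} 41 (1975).

\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{Hol} R.~Holley, Possible rates of convergence in finite range, attractive spin systems, \emph{Contemp. Math.} 41 (1985).

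\bibitem{Leb} J.~L.~Lebowitz, GHS and other inequalities, \emph{Comm. Math. Phys.} 35 (1974).

\bibitem{Lig} T.~M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey, Domination by product measures, \emph{Ann. Probab.} 25 (1997).

\bibitem{LS} E.~Lubetzky and A.~Sly, Information percolation and cutoff for the stochastic Ising model, \emph{J. Amer. Math. Soc.} 29 (2016).

\bibitem{MS} C.~Maes and S.~B.~Shlosman, When is an interacting particle system ergodic?, \emph{Comm. Math. Phys.} 151 (1993).

\bibitem{MO} F.~Martinelli and E.~Olivieri, Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case, \emph{Comm. Math. Phys.} 161 (1994).

\bibitem{Ott} S.~Ott, Weak mixing and analyticity of the pressure in the Ising model, \emph{Comm. Math. Phys.} 377 (2020); arXiv:1905.12928.

\end{thebibliography}

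\end{document}
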